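# Lifetime of the spin pattern in a two-component Bose-Hubbard model with power-law and imbalanced hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrays of three-level Rydberg atoms realize two-component hardcore bosons whose spin pattern relaxes more slowly than their density. Simulations of about fifteen sites found a spin lifetime proportional to $1/g$, where $g$ is the next-nearest-neighbour or spin-flip hopping rate. We prove that large arrays do parametrically better. For hopping $\propto r^{-\alpha}$ with relative imbalance $\lambda$, set $g=2^{-\alpha}+|\lambda|$. On $L$ sites, the spin pattern of a random product state survives at least until $g^{-1}\min(L,1/g)^{1/2}$, up to a logarithmic factor. In the thermodynamic limit this is $g^{-3/2}$, whereas the standard locality bound gives $g^{-1}$. We also solve the previously simulated density-wave quenches in the limit $g\to0$, on an infinite family of rings. Their relaxation time scales as $\sqrt L/g$, so the $1/g$ law has no finite large-size prefactor.

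## I. Introduction

Resonant dipolar exchange among three Rydberg levels turns a tweezer array into a lattice of two-component hardcore bosons [1,2], and a doped magnet of this kind has been realized experimentally [3]. In one dimension, nearest-neighbour hopping cannot reorder the bosons. Spin and charge then factorize [4], and the sequence of spins is conserved [5]. The lifetime of this sequence under weak additional hopping sets the separation between spin and charge timescales.

Zhang, Gaddie, Do, Biedermann and Lewis-Swan [1] studied this question numerically. On a ring of 15 sites they found $\tau_{\rm spin}\approx2^\alpha$, in units of the nearest-neighbour hopping time. On 14 sites with weak spin-flip hopping $J_f$, they found a relaxation time close to $\propto1/J_f$. Both laws are first order in the perturbation $g$.

Locality gives a rigorous, size-independent lifetime of order $1/g$. Longer times have been proved for specially constructed perturbations of integrable models [6], and for fragmented dynamics disturbed only at a boundary [7]. Bulk spin exchange in the infinite-$U$ Hubbard chain has been studied numerically [8]. Fermi's golden rule suggests a lifetime $g^{-2}$ [9], but does not prove it. We know of no size-independent bound beyond $1/g$ for the spin pattern under these bulk perturbations.

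In this work we prove such a bound, with exponent $3/2$. The mechanism is that the moving charges make the couplings between spins fluctuate about a zero mean. The proof combines a decay estimate for these couplings with an inequality that transfers the estimate from the free to the interacting dynamics. We then solve the density-wave quenches of Ref. [1] at weak perturbation and find a factor $\sqrt L$ that simulations at one size cannot reveal.

Section II defines the model. Section III treats random product states and Sec. IV treats density waves. Section V discusses experiments and Sec. VI summarizes. Supporting proofs are in the appendices.

## II. Spin and charge in a multilevel Rydberg array

Each of $L$ sites is empty or holds one boson of spin $\uparrow$ or $\downarrow$. The Hamiltonian is

$$
H=\sum_{x\ne y}|x-y|^{-\alpha}\sum_{s,s'}b^\dagger_{sx}\,(1+\lambda\sigma^\mu)_{ss'}\,b_{s'y}. \tag{1}
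$$

For $\mu=z$ this is the model $\hat H_{\rm BH}$ of Ref. [1], with $J_{1,2}=1\pm\lambda$. For $\mu=x$ it is their $\hat H'_{\rm BH}$, with $J_h=1$ and $J_f=\lambda$. We write $\epsilon=2^{-\alpha}$ and $g=\epsilon+|\lambda|$, and allow $\alpha=\infty$.

On an open chain, describe the occupied sites by spinless fermions $f_x$, with $n_x=f_x^\dagger f_x$. Let $\vec\sigma_\ell$ be the spin of the $\ell$th boson from the left, and let $N_x=\sum_{y<x}n_y$. Define

$$
k_x=f_x^\dagger f_{x+1}+{\rm h.c.},\qquad k'_x=f_x^\dagger f_{x+2}+{\rm h.c.},\qquad w_x=-n_{x+1}k'_x .
$$

For $a=k$ or $w$ and a set of sites $I$, the part of $a$ attached to boson $\ell$ is

$$
a^I[\ell]=\sum_{x\in I}\mathbb 1(N_x=\ell-1)\,a_x .
$$

We omit $I$ when it is the whole chain. A hop across an occupied site applies the swap $P_\ell=(1+\vec\sigma_\ell\cdot\vec\sigma_{\ell+1})/2$. Therefore

$$
H=\sum_xk_x+\epsilon\sum_x(1-n_{x+1})k'_x+\epsilon\sum_\ell w[\ell]P_\ell+\lambda\sum_\ell k[\ell]\sigma^\mu_\ell+U . \tag{2}
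$$

The remainder $U$ contains the hops of length two with amplitude $\epsilon\lambda$, and all longer hops. Since $3>2^{3/2}$, for $\alpha\geq3$ its amplitudes obey

$$
\epsilon|\lambda|+\sum_{r\ge3}r^{1-\alpha}\le Cg^{3/2}. \tag{3}
$$

## III. Quench dynamics from random product states

### A. A bound valid at every size

Take an open chain and fix $0<\rho<1$. Prepare each site independently: empty with probability $1-\rho$, and $\uparrow$ or $\downarrow$ with probability $\rho/2$ each. Denote the ensemble average by $\langle\cdot\rangle$, and set $\|A\|_p=\langle|A|^p\rangle^{1/p}$.

The density matrix depends only on the boson number $N$. It therefore defines a trace on number-conserving operators. On these operators the norms are unitarily invariant and obey Hölder's inequality.

It is convenient to append $L-N$ inert, maximally mixed spins. The ensemble is then a product of a free-fermion state and the normalized trace over $L$ spins. The mean number per site of entries of the spin pattern that differ at time $t$ from their initial values is

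$$
\delta(t)=\frac1{4L}\sum_\ell\|\sigma^z_\ell(t)-\sigma^z_\ell\|_2^2 . \tag{4}
$$

Each altered entry changes the number $D_{\rm spin}$ of spin domain walls by at most two. Below, $C$ and $c_0$ are positive constants that depend only on $\rho$ and may change from line to line.

**Theorem 1.** *There is $g_0(\rho)>0$ such that, for $0<g\le g_0$, $L\ge3$, $\mu\in\{x,z\}$ and all $t\ge0$,*

$$
\delta(t)\le C\,\frac{g\,(t+T)}{\sqrt T}\,\ln^5T,\qquad T=\min(L,1/g). \tag{5}
$$

Let $\tau$ be the first time at which $\delta$ reaches a fixed positive threshold. For small $g$, Eq. (5) gives $\tau\gtrsim\sqrt T/(g\ln^5T)$. In particular,

$$
\tau\gtrsim\frac{g^{-3/2}}{\ln^5(1/g)}\qquad\text{for all }L\ge1/g. \tag{6}
$$

For equal hopping this reads $\tau\gtrsim2^{3\alpha/2}/\alpha^5$.

By Markov's inequality, initial product states with more than $L\sqrt\delta$ expected altered spins have probability at most $\sqrt\delta$. For $\alpha=\infty$ and $\mu=x$, every $\sigma^x_\ell$ commutes with $H$. The theorem then holds for each initial spin pattern separately, including the polarized one, with only the positions random.

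### B. Averaging by the charge motion

Set $u_x=(n_{x+1}-\rho)k'_x$ and $\gamma=\epsilon(1-3\rho/2)$. On a chain of $R$ sites, Eq. (2) becomes $H=H_0+V$, with

$$
\begin{aligned}
H_0&=\sum_xk_x+\gamma\Big(\sum_xk'_x-n_1-n_R\Big),\\
V&=V_s-\tfrac32\epsilon\sum_xu_x+\gamma(n_1+n_R)+U,\\
V_s&=\tfrac{\epsilon}{2}\sum_\ell w[\ell]\,\vec\sigma_\ell\cdot\vec\sigma_{\ell+1}+\lambda\sum_\ell k[\ell]\sigma_\ell^\mu .
\end{aligned}\tag{7}
$$

The free Hamiltonian $H_0$ does not act on the spins. Write $\tilde A(t)=e^{iH_0t}Ae^{-iH_0t}$.

**Lemma 1.** *For small $|\gamma|$, $R\ge3$, $0\le s\le R$, $a\in\{k,w\}$ and any $I$,*

$$
\sum_\ell\Big\|\int_0^s\tilde a^I[\ell](t)\,dt\Big\|_2^2+\Big\|\int_0^s\sum_x\tilde u_x(t)\,dt\Big\|_2^2\le CRs\ln^3R . \tag{8}
$$

*Also $\sum_\ell\|a^I[\ell]\|_2^2\le R$ and $\|\sum_xu_x\|_2^2\le R$.*

The proof is in Appendix A. The coupling accumulated by one spin thus grows like $\sqrt s$, up to logarithms.

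### C. Restoring the perturbation

The next lemma carries this cancellation over to the full evolution $B(t)=e^{iHt}Be^{-iHt}$. It needs only two-point functions of the unperturbed dynamics.

**Lemma 2.** *Let $H_0$ and $V$ be Hermitian, and let them and a family $B_\ell$ conserve particle number. Let $T\ge1$ and $n=\lceil\log_2T\rceil$. Suppose that, for $0\le s\le T$,*

$$
\|V\|_2\le\kappa,\quad \Big\|\int_0^s\tilde V\Big\|_2\le\kappa\sqrt s,\quad \sum_\ell\|B_\ell\|_2\le\beta,\quad \sum_\ell\Big\|\int_0^s\tilde B_\ell\Big\|_2\le\beta\sqrt s .
$$

*Then, for $0\le t\le T$,*

$$
\|e^{iH_0t}e^{-iHt}-1\|_2\le(n+2)\kappa\sqrt t, \tag{9}
$$

$$
\sum_\ell\Big\|\int_0^tB_\ell(s)\,ds\Big\|_1\le\beta\sqrt T\,\big[1+(n+2)^2\kappa\sqrt T\big]. \tag{10}
$$

The proof, in Appendix B, uses the dyadic decomposition of Young integration [10]. Square-root growth of the first Dyson term was used to reach kinetic timescales for random Schrödinger operators by Black, Drogin and Hernández [11].

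Inside a light cone of size $T$, we will have $\kappa\sqrt T\sim gT$ up to logarithms. This is the reason for choosing $T\le1/g$.

### D. Proof of Theorem 1

*Splitting the spin derivative.* Divide the chain into intervals $I$ with $\lceil T\rceil\le|I|<2\lceil T\rceil$. Let $V_s^I$ be $V_s$ with $a[\ell]$ replaced by $a^I[\ell]$, and put $B^I_\ell=i[V_s^I,\sigma^z_\ell]$. Then

$$
i[H,\sigma_\ell^z]=\sum_IB^I_\ell+i[U,\sigma^z_\ell].
$$

A hop between $x$ and $x+r$ preserves $N_x$ and acts only on the spins $N_x+1,\dots,N_x+r$. The probabilities of the values of $N_x$ sum to one. Together with Eq. (3), this gives

$$
\sum_\ell\|[U,\sigma^z_\ell]\|_1\le CLg^{3/2},\qquad\sum_\ell\|B^I_\ell\|_1\le CgT. \tag{11}
$$

*Restriction to a window.* Let $\Lambda$ consist of the sites within distance $C_1T$ of $I$, where $C_1$ is a large constant. Its length $R$ satisfies $T\le R\le CT$. Let $H_\Lambda$ contain the hops inside $\Lambda$ of length at most 8, and let $B^{I,\Lambda}_\ell(t)$ denote evolution under $H_\Lambda$.

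In the original boson variables, $B_\ell^I$ depends on the sites left of $I$ only through their total occupation. It does not act on sites more than two steps to the right of $I$. It therefore commutes with any number-conserving operator supported entirely in one of these two regions.

Duhamel's formula gives

$$
\|B^I_\ell(t)-B^{I,\Lambda}_\ell(t)\|_1\le\int_0^t\|[H-H_\Lambda,B^{I,\Lambda}_\ell(s)]\|_1\,ds .
$$

The hops in $H-H_\Lambda$ are of three kinds.

1. Hops entirely on one side of $\Lambda$ commute with $B^{I,\Lambda}_\ell(s)$.
2. Hops longer than 8 whose span meets $\Lambda$ have total norm at most $C\sum_{r>8}(R+r)r^{-\alpha}\le CTg^3$.
3. A bounded number of short hops cross the edges of $\Lambda$. For these we move the time evolution onto the hop. By the Lieb-Robinson bound [12], for $s\le T$ the result lies within $Ce^{-T}$ of its evolution in a region entirely on one side of $I$. That approximation conserves particle number and commutes with $B_\ell^I$.

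Using Eq. (11) and $gT\le1$, we obtain for $t\le T$

$$
\sum_\ell\|B^I_\ell(t)-B^{I,\Lambda}_\ell(t)\|_1\le CT\,(Tg^3+e^{-T})\,gT\le Cg. \tag{12}
$$

*The estimate inside the window.* Let $\Pi_m$ project onto $m$ bosons to the left of $\Lambda$. Then $B^{I,\Lambda}_\ell(t)=\sum_m\Pi_mB'_{\ell-m}(t)$, where the prime refers to $\Lambda$ regarded as an isolated chain. Because the ensemble is a product,

$$
\sum_\ell\Big\|\int_0^tB^{I,\Lambda}_\ell\Big\|_1=\sum_\ell\Big\|\int_0^tB'_\ell\Big\|_1 .
$$

Apply the decomposition (7) to this isolated chain. The spin operators in $V_s$ are mutually orthogonal and static under $H_0$, so Lemma 1 controls $V_s$ as well as $\sum_xu_x$. Hops on different pairs of sites are orthogonal, so $\|U\|_2\le Cg^{3/2}\sqrt R$. Hence

$$
\Big\|\int_0^s\tilde V\Big\|_2\le Cg\sqrt{Rs}\,\ln^{3/2}R+Cgs+Cg^{3/2}\sqrt R\,s .
$$

For $s\le T\le\min(R,1/g)$, the first term dominates. Lemma 1 and the Cauchy-Schwarz inequality in $\ell$ similarly control the $B'_\ell$. The hypotheses of Lemma 2 therefore hold with

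$$
\kappa=Cg\sqrt T\ln^{3/2}T,\qquad\beta=CgT\ln^{3/2}T .
$$

Since $gT\le1$, Eq. (10) yields

$$
\sum_\ell\Big\|\int_0^tB'_\ell\Big\|_1\le CgT^{3/2}\ln^5T\qquad(t\le T). \tag{13}
$$

*Iteration.* There are at most $L/T$ intervals. Combining Eqs. (11)–(13), for $t\le T$,

$$
\sum_\ell\|\sigma^z_\ell(t)-\sigma^z_\ell\|_1\le CLg\sqrt T\ln^5T .
$$

The norm is invariant under the full evolution, so the left side is subadditive in $t$. For general $t$ the bound is multiplied by at most $1+t/T$. Finally, $\|A\|_2^2\le2\|A\|_1$ for any $A$ of operator norm at most 2. This proves Eq. (5). ∎

## IV. Quench dynamics from density waves

We now take the ring geometry and initial states of Ref. [1], with arc-length distances. The observable is

$$
D_{\rm spin}=\tfrac12\sum_{\ell=1}^N(1-\sigma^z_\ell\sigma^z_{\ell+1}),
$$

with cyclic labels. In this section $M$ is prime, $\zeta=e^{2\pi i/M}$ and $\omega=e^{2\pi i/3}$.

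Let $K$ be the spin-independent nearest-neighbour hopping. Its eigenstates are products of two factors [4]. One is a spin state with eigenvalue $c$ under the cyclic shift, where $c^N=1$. The other is a Slater determinant of waves $z^x$ with $z^L=(-1)^{N-1}c$. The energy is $E=\sum(z+\bar z)$.

For a finite system with Hamiltonian $K+gV_1+o(g)$, degenerate perturbation theory gives the limit $g\to0$ uniformly for bounded $\theta=gt$. In the interaction picture, the propagator tends to $e^{-i\theta\bar V_1}$, where $\bar V_1$ is the part of $V_1$ that is block diagonal in $E$. The observable $D_{\rm spin}$ commutes with $K$, so different energies contribute separately.

Call an energy *shared* if it occurs for more than one value of $c$. At an unshared energy, the spin state stays in one eigenspace of the cyclic shift. There we may replace $P_\ell$ and $\sigma^x_\ell$ by their averages over $\ell$. Appendix C shows that shared energies have exponentially small weight in the states below.

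### A. Power-law hopping

Let $d_N(u)$ be the domain-wall density at time $u$ for a Néel state evolving under $H_S=\sum_{\ell=1}^NP_\ell$.

**Theorem 2.** *Let $M\ge5$, $L=3M$, $N=2M$ and $\lambda=0$. Start from $|{\uparrow\downarrow}0{\uparrow\downarrow}0\cdots\rangle$. For $b\in\mathbb Z_M$, let $z_b=\omega^{a_b}\zeta^b$, with the $a_b$ independent and uniform in $\mathbb Z_3$. Define*

$$
\mathcal J=\frac2L\,{\rm Re}\sum_bz_b^2+\frac3{L^2}\,{\rm Re}\Big(\sum_bz_b\Big)^2 . \tag{14}
$$

*Then*

$$
\lim_{\alpha\to\infty}\frac{D_{\rm spin}(2^\alpha\theta)}N=\mathbb E\,d_N(\mathcal J\theta)+r,\qquad|r|\le2\,(8/9)^{(M-1)/2}. \tag{15}
$$

*For $\theta=s\sqrt L$ and $M\to\infty$, this converges locally uniformly in $s$ to*

$$
\Phi(s)=\mathbb E\,d_\infty\big(\sqrt{2/3}\,sZ\big)=1-\tfrac43s^2+O(s^4), \tag{16}
$$

*where $Z$ is a standard Gaussian variable.*

With the limits in this order, losing any fixed, sufficiently small fraction of the domain walls takes a time proportional to $\sqrt L\,2^\alpha$. Losing a larger fraction takes at least as long.

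*Proof.* Hops longer than two have strength $O(3^{-\alpha})=o(\epsilon)$ and drop out. The Néel pattern has equal weight in the sectors $c=\pm1$, where the allowed waves are $z=-c\,\omega^a\zeta^b$.

The empty sites $x\in3\mathbb Z$ span one orbital for each $b$, with equal weight on the three values of $a$. In the wave basis the initial state therefore has one hole, at $-cz_b$, in each triple. The $a_b$ are independent and uniform.

At an unshared energy, Eq. (2) gives the perturbation

$$
\sum_x(1-n_{x+1})k'_x+\frac1N\Big(\sum_xw_x\Big)H_S .
$$

The charge operators here are translation invariant and at most two-body. An off-diagonal element must replace a pair of waves $z,z'$ by a different pair with the same product and the same energy $(z+z')(1+1/zz')$. Equal sums and products would give the same pair, so this requires $zz'=-1$. That is impossible, because $(zz')^L=1$ and $L$ is odd.

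Each Slater determinant therefore evolves its spins under $\mathcal JH_S$, up to a phase, where $\mathcal J$ is its expectation value of $N^{-1}\sum_xw_x$. Let $G_j=L^{-1}\sum_{\rm occupied}z^j$. Wick's theorem gives

$$
\mathcal J=-2\,{\rm Re}\,G_2+\frac2\rho\,{\rm Re}\,G_1^2,\qquad\rho=\tfrac23 .
$$

Evaluated in a Fermi sea, this expression has the known form of the exchange constant of the $t$-$t'$ Hubbard chain at infinite repulsion [13].

Rewriting it as a sum over holes gives Eq. (14) for both signs of $c$. The two sectors thus recombine into the Néel quench. Since $0\le D_{\rm spin}/N\le1$, the error is at most the weight of shared energies, which Appendix C bounds as in Eq. (15).

The variables ${\rm Re}\,z_b^2$ are independent and bounded, with mean zero and variance $1/2$. The second term of Eq. (14) has mean absolute value $O(1/L)$. Hence $\sqrt L\,\mathcal J$ tends to a centred Gaussian of variance $2/3$.

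The Lieb-Robinson bound gives $d_N\to d_\infty$ locally uniformly. These functions are even, and each of their derivatives is bounded uniformly in $N$ and $u$. Every swap in the Néel state removes two domain walls, so $d_\infty(u)=1-2u^2+O(u^4)$. Equation (16) follows. ∎

### B. Spin-flip hopping

For nearest-neighbour spin-flip hopping, the relaxation curve has a closed form.

**Theorem 3.** *Let $N=M\geq3$, $L=2M$, $\alpha=\infty$ and $\mu=x$. Start from $|{\uparrow}0{\uparrow}0\cdots\rangle$. Then*

$$
\lim_{\lambda\to0}\frac{D_{\rm spin}(\theta/|\lambda|)}N=\frac14\Big[1-\prod_{b=1}^N\cos\Big(\frac{8\theta}N\cos\frac{2\pi b}N\Big)\Big]+r,\qquad|r|\le2^{1-N}. \tag{17}
$$

*For $\theta=s\sqrt N$ and $N\to\infty$, this tends to $\frac14(1-e^{-16s^2})$.*

*Proof.* Here $c=1$. Each pair of waves $\pm\zeta^b$ holds one particle, with an independent uniform sign $s_b$. Thus $E=2\sum_bs_b\cos(2\pi b/N)$.

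At an unshared energy, the perturbation reduces to $(E/N)\sum_\ell\sigma^x_\ell$. Every spin rotates through the angle $2\theta E/N$, so

$$
D_{\rm spin}/N=\tfrac14\,[1-\cos(4\theta E/N)].
$$

Averaging over the $s_b$ gives the product, and Appendix C gives the error. The large-$N$ form follows from $\sum_b\cos^2(2\pi b/N)=N/2$. ∎

## V. Experimental considerations

The states of Sec. III are product states. The quantity $\delta(t)$ is obtained by imaging the three levels, deleting the empty sites and comparing the resulting spin sequence with the prepared one. The most direct test of our results is to vary the array length at fixed hopping rates.

The theorems are asymptotic. Bare dipolar exchange has $g\ge1/8$, and we have not evaluated the constants needed for a quantitative prediction there. Likewise, the error bound in Eq. (15) is not small at $L=15$.

Periodic driving can suppress hopping beyond nearest neighbours [14]. This offers a route to smaller $g$, since the proof of Theorem 1 uses the longer hops only through bounds on their amplitudes.

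## VI. Summary and outlook

We have proved that, for typical product states in large arrays, the spin pattern of the two-component Rydberg Bose-Hubbard model lives at least until $g^{-3/2}$, up to logarithms. For the density-wave quenches we obtained the limiting relaxation curves, whose timescale is $\sqrt L/g$.

Several questions remain open. The exponent $3/2$ is a lower bound, and the golden rule suggests that the true exponent is 2. Theorem 1 concerns typical states, while Theorems 2 and 3 take $g\to0$ before $L\to\infty$. The opposite order of limits for a density wave is not covered, nor is the strongly imbalanced regime $J_1\ll J_2$.

Lemma 2 makes no reference to this model. It may give similar bounds for other weakly broken conservation laws whose unperturbed correlations can be estimated.

## Appendix A: Correlations seen by a labelled boson

We prove Lemma 1. Resolving the label with a counting field is standard for impenetrable particles [15]. We need bounds that are uniform in time, position and chain length.

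The last two claims of the lemma follow because hops on different pairs of sites are orthogonal and each term has norm at most one. For Eq. (8), it suffices to show that, for $1\le t\le R/6$,

$$
\Big|\sum_\ell\langle\tilde a^I[\ell](t)\,a^I[\ell]\rangle\Big|+\Big|\sum_{x,y}\langle\tilde u_x(t)u_y\rangle\Big|\le\frac{CR\ln^2R}t . \tag{A1}
$$

For $t\le1$ the left side is at most $2R$. Integrating twice then gives Eq. (8) for $s\le R/6$. The triangle inequality extends it to $s\le R$.

**One-particle propagation.** If $h$ is the nearest-neighbour hopping matrix, the one-particle matrix of $H_0$ is $h+\gamma(h^2-2)$. Its dispersion is $\varepsilon(k)=2\cos k+2\gamma\cos2k$. Let $G(t)$ be its propagator, and define

$$
\phi_t(r)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{ikr-it\varepsilon(k)} .
$$

Shifting the contour by $\pm i$ gives $|\phi_t(r)|\le e^{3t-|r|}$ for small $\gamma$. The method of images then gives, for $t\le R/6$,

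$$
G_{xy}=\phi_t(x-y)-\phi_t(x+y)-\phi_t(2R+2-x-y)+O(e^{-R/2}). \tag{A2}
$$

Let $v=\max|\varepsilon'|=2+O(\gamma)$ and $d=\big||r|/t-v\big|$. The function $\varepsilon'$ has exactly two critical points, both nondegenerate, so $|\varepsilon''|^2\asymp v-|\varepsilon'|$. At every $k$, therefore, either $|\varepsilon''|\ge c_0\sqrt d$ or $|r/t-\varepsilon'|\ge d/2$.

Van der Corput's lemma [16] bounds an oscillatory integral by $C\Lambda^{-1/j}$ when the $j$th derivative of its phase has modulus at least $\Lambda$, with a monotone derivative required if $j=1$. Applied on boundedly many intervals, it gives

$$
|\phi_t|\le C\big[t^{-1/2}d^{-1/4}+(td)^{-1}\big],\qquad|\phi_t|\le Ct^{-1/3}.
$$

Combining these,

$$
|\phi_t(r)|^2\le Ct^{-1/2}\big(1+\big||r|-vt\big|\big)^{-1/2}. \tag{A3}
$$

Put $\mathcal G_{xy}=\max_{0\le i,j\le2}|G_{x+i,y+j}|$. Equations (A2) and (A3) imply

$$
\sum_{x,y}\mathcal G_{xy}^4\le\frac{CR\ln R}t,\qquad\sum_{x,y}\frac{\mathcal G_{xy}^2}{1+|x-y|}\le\frac{CR\ln R}t,\qquad\sum_{x\in J}|G_{xy}|^2\le C\sqrt{\frac{|J|}t}, \tag{A4}
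$$

for any interval $J$. The first and third bounds follow by direct summation.

For the second, the direct term obeys $|\phi_t(r)|^2\le C/t$ when $|r|\le t$. For $|r|>t$, use $\sum_r|\phi_t(r)|^2=1$. For the reflected terms, sum first over $x+y$ at fixed $x-y$. This gives $C\ln R\le CR\ln R/t$.

The operator $u_x$ has no nonzero equal-time contractions after the subtraction of $\rho$. Hence $|\langle\tilde u_x(t)u_y\rangle|\le C\mathcal G_{xy}^4$, which proves the second part of Eq. (A1).

**The counting field.** Summing over the label gives

$$
\sum_\ell\langle\tilde a^I[\ell](t)a^I[\ell]\rangle=\sum_{x,y\in I}\int_{-\pi}^\pi\frac{dq}{2\pi}F_{xy}(q),\qquad F_{xy}(z)=\langle\tilde a_x(t)e^{iz\tilde N_x(t)}e^{-izN_y}a_y\rangle .
$$

Let $p$ and $p'$ be the one-particle projectors that define $\tilde N_x(t)$ and $N_y$. Set

$$
W=e^{izp}e^{-izp'},\qquad\nu_{xy}={\rm tr}\,(p-p')^2,\qquad z=q+i\eta,\quad|\eta|\le1 .
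$$

We write $\nu=\nu_{xy}$. With $\Gamma$ denoting second quantization, the trace formula [17] reads

$$
\langle\Gamma(W)\rangle=\det A,\qquad A=1-\rho+\rho W .
$$

Two projectors decompose simultaneously into blocks of dimension one or two [18]. One-dimensional blocks contribute $1$ or $1-\rho+\rho e^{\pm iz}$ to $\det A$. A two-dimensional block with angle $\vartheta$ contributes

$$
1-4\rho(1-\rho)\sin^2\vartheta\,\sin^2(z/2).
$$

Each factor equals $\mathbb Ee^{iz\xi}$ for a variable $\xi\in\{0,\pm1\}$. Its variance is $\rho(1-\rho)\nu_j$, where $\nu_j\le2$ is the block's share of $\nu$. The means add up to $\rho(x-y)$.

After tilting by $e^{-\eta\xi}$, two adjacent values of $\xi$ have probabilities at least $c_0$ and $c_0\nu_j$. Therefore

$$
|\mathbb Ee^{iz\xi}|\le\exp(-\eta\,\mathbb E\xi+C\nu_j\eta^2-c_0\nu_jq^2).
$$

Multiplying over blocks gives

$$
|\det A|\le\mathcal E:=\exp[-\rho\eta(x-y)+C\nu\eta^2-c_0\nu q^2].
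$$

The product with any four blocks omitted is at most $C\mathcal E$.

**Inserting the hops.** We claim that

$$
|F_{xy}(z)|\le C(|z|+\mathcal G_{xy})^2\,\mathcal E . \tag{A5}
$$

First let $|z|$ be below a small constant. By cyclicity, $F_{xy}=\langle\Gamma(W)a_y\tilde a_x(t)\rangle$. The functional $\langle\Gamma(W)\,\cdot\,\rangle/\det A$ obeys Wick's theorem, with one-body matrix $\rho WA^{-1}=\rho+O(|z|)$ in operator norm.

In each monomial of $a_y\tilde a_x(t)$, the four operators that make up the two hops have no partner at the same site and time. Any contraction involving one of them is $O(|z|+\mathcal G_{xy})$. Every complete pairing contains at least two such contractions, which gives Eq. (A5).

For the remaining $z$, it suffices to show $|F_{xy}|\le C\mathcal E$. Each of $k_x$ and $k'_x$ is a difference of the occupation numbers of two orbitals, and $n=[1-(-1)^n]/2$. So $a_x$ is a bounded linear combination of operators $\Gamma(O)$, with $O$ unitary and ${\rm rank}(O-1)\le2$.

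It follows that $F_{xy}$ is a bounded combination of determinants of matrices of bounded norm, each differing from $A$ by rank at most four. By singular-value interlacing, each determinant is at most $C$ times the product of all but the four smallest singular values of $A$. Those four lie in at most four blocks, so the product is at most $C\mathcal E$. This proves Eq. (A5).

The function $F_{xy}$ is a trigonometric polynomial, so we may shift the contour to $\eta={\rm sgn}(x-y)/\sqrt{1+\nu}$. The Gaussian integral over $q$ gives

$$
\Big|\int F_{xy}\,dq\Big|\le\frac{Ce^{-\rho|x-y|/\sqrt{1+\nu}}}{\sqrt{1+\nu}}\Big(\frac1{1+\nu}+\mathcal G_{xy}^2\Big)\le\frac C{1+|x-y|}\Big(\frac1{1+\nu_{xy}}+\mathcal G_{xy}^2\Big). \tag{A6}
$$

**Summing over positions.** Explicitly,

$$
\nu_{xy}=\sum_{x'<x,\;y'\ge y}|G_{x'y'}|^2+\sum_{x'\ge x,\;y'<y}|G_{x'y'}|^2 .
$$

The two sums differ by $x-y$, so $\nu_{xy}\ge|x-y|$. Changing $x$ by one changes $\nu_{xy}$ by at most one. Hence $\nu_{yy}\le\nu_{xy}+|x-y|\le2\nu_{xy}$.

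By the last bound in Eq. (A4), a particle starting in an interval $[y,y')$ of length at most $c_0t$ leaves it with probability at least $1/2$. Thus

$$
\nu_{yy}+\nu_{y'y'}\ge|y-y'|/2\qquad\text{whenever }|y-y'|\le c_0t .
$$

Cover the chain by at most $CR/t$ intervals of diameter at most $c_0t$. In each, let $y_0$ minimize $\nu_{yy}$. Then $\nu_{yy}\ge|y-y_0|/4$ throughout that interval, and so

$$
\sum_y(1+\nu_{yy})^{-1}\le CR\ln R/t .
$$

Summing Eq. (A6) with this bound and Eq. (A4) proves Eq. (A1). ∎

## Appendix B: From free to interacting evolution

We prove Lemma 2. Let

$$
\Omega(t)=e^{iH_0t}e^{-iHt},\qquad\Delta(t)=\|\Omega(t)-1\|_2,\qquad m=\sup_{0<t\le T}\Delta(t)/\sqrt t .
$$

The supremum is finite because $\Delta(t)\le t\|V\|_2$. Unitary invariance gives $\|\Omega(u+s)-\Omega(u)\|_2=\Delta(s)$. It also shows that the hypotheses hold on every shifted time interval.

Fix $t\le T$ and put $s_j=2^{-j}t$, so that $s_n\le1$. For $0\le u<t$, let $\Omega_j(u)$ be $\Omega$ evaluated at $u$ rounded down to a multiple of $s_j$. Then $\Omega_0=1$ and $\|\Omega(u)-\Omega_n(u)\|_2\le m$.

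The difference $\Omega_j-\Omega_{j-1}$ vanishes outside $2^{j-1}$ intervals of length $s_j$. On each of them it is a constant operator with 2-norm at most $m\sqrt{s_j}$.

Since $\dot\Omega=-i\tilde V\Omega$ and $\langle V\rangle$ is real,

$$
\Delta(t)^2=2\,{\rm Re}\langle1-\Omega(t)\rangle=2\,{\rm Re}\;i\int_0^t\langle\tilde V(u)[\Omega(u)-1]\rangle\,du .
$$

Insert

$$
\Omega-1=\sum_{j=1}^n(\Omega_j-\Omega_{j-1})+(\Omega-\Omega_n).
$$

On each interval, integrate $\tilde V$ first and then apply the Cauchy-Schwarz inequality. This gives

$$
\Delta(t)^2\le2\Big[\sum_{j=1}^n2^{j-1}\,\kappa\sqrt{s_j}\;m\sqrt{s_j}+t\kappa m\Big]=(n+2)\kappa mt .
$$

Hence $m^2\le(n+2)\kappa m$, which is Eq. (9).

Next, $B_\ell(u)=\Omega(u)^\dagger\tilde B_\ell(u)\Omega(u)$. For unitaries $O$ and $O'$, Hölder's inequality gives

$$
\|O^\dagger XO-O'^\dagger XO'\|_1\le2\|O-O'\|_2\|X\|_2 .
$$

Define $Y_{\ell j}=\int_0^t\Omega_j^\dagger\tilde B_\ell\Omega_j\,du$. Then

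$$
\sum_\ell\|Y_{\ell0}\|_1\le\beta\sqrt t,\qquad\sum_\ell\|Y_{\ell j}-Y_{\ell,j-1}\|_1\le\beta mt,\qquad\sum_\ell\Big\|\int_0^tB_\ell-Y_{\ell n}\Big\|_1\le2\beta mt .
$$

Adding these and using $m\le(n+2)\kappa$ proves Eq. (10). ∎

## Appendix C: Shared energies on the ring

Let $\mathbb F=\mathbb Q(e^{2\pi i/L})$ and $\xi=e^{2\pi i/(ML)}$. Because $M$ is prime and divides $L$, the extension $\mathbb Q(\xi)/\mathbb F$ has degree $\varphi(ML)/\varphi(L)=M$, where $\varphi$ is Euler's function. A basis is $1,\xi,\dots,\xi^{M-1}$, and $\xi^M\in\mathbb F$.

In both theorems, the energies with $c=\pm1$ lie in $\mathbb F$. Every other sector has energies $\xi^jX+\xi^{-j}\bar X$, with $X\in\mathbb F$ and $0<j<M$. Since $M$ is odd, the two terms involve different basis elements, neither equal to 1. Such an energy lies in $\mathbb F$ only if it is zero.

We also use the irreducibility of the $M$th cyclotomic polynomial. A sum $\sum_{b\in\mathbb Z_M}v_b\zeta^b$ with rational coefficients vanishes only if all $v_b$ are equal. For $M\ge5$, the same holds for coefficients in $\mathbb Q(\omega)$.

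**Theorem 3.** There is no sector $c=-1$, so only $E=0$ can be shared. Now $E=\sum_b(s_b+s_{-b})\zeta^b$ vanishes only if $s_b+s_{-b}=2s_0$ for all $b$. All signs must then agree, which has probability $2^{1-N}$.

**Theorem 2.** The spectra of the sectors $c$ and $-c$ are negatives of each other. An energy $E=0$ is therefore also shared between these two, and it suffices to consider them. A component of the initial state has

$$
E=c\sum_bv_b\zeta^b,\qquad v_b=\omega^{a_b}+\omega^{-a_{-b}} .
$$

An arbitrary Slater determinant in sector $-c$ has $E'=-c\sum_bv'_b\zeta^b$. Here $v'_b$ is a sum of $m_b$ cube roots of unity, and $m_b$ is the number of holes in triple $b$ plus the number in triple $-b$. Thus $\sum_bm_b=2M$.

If $E=E'$, then $v_b+v'_b$ has a common value $A$ for all $b$. Taking $b=0$ shows that $A$ is a real element of $\mathbb Z[\omega]$, and hence an integer.

Reduction modulo $1-\omega$ gives $2+m_b\equiv A\pmod 3$, so all $m_b$ are congruent modulo 3. Their sum is $2M$ and $3\nmid M$, so $m_b\equiv2\pmod3$. They are nonnegative with mean 2, so every $m_b$ equals 2.

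If some $v_b=2\omega$, the reality of $A$ forces $v'_b=2\bar\omega$ and $A=-2$. If some $v_b=2$, then $A\ge1$. The energy is therefore unshared whenever both values occur.

For $1\le b\le(M-1)/2$, the $v_b$ are independent and take each of these two values with probability $1/9$. Shared energies thus have weight at most $2(8/9)^{(M-1)/2}$. ∎
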